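\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\haus}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[Critical set and injectivity in second-gradient Elasticity]{Short proofs for the critical set and injectivity in second-gradient Nonlinear Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider mappings $f\in W^{2,q}(\Omega,\rn)$ with $|J_f|^{-a}\in L^1$. Campbell, Hencl, Menovschikov and Schwarzacher gave conditions on $q$ and $a$ which force $\haus^d(\{J_f=0\})=0$, and showed that they are sharp for $q>n$. We prove their theorem by a short argument at a single point, and we give the counterexample by an explicit series. The argument yields the sharp condition for $q\le n$ as well, as they expected. We also derive injectivity under homeomorphic boundary data without the theory of mappings of finite distortion.
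\end{abstract}

\maketitle

\section{Introduction}

This note concerns deformations whose elastic energy controls the second gradient and penalizes compression. Let $n\ge2$, $1\le q<\infty$ and $a>0$, and let $\Omega\subset\rn$ be open. We consider mappings with
\begin{equation}\label{class}
f\in W^{2,q}(\Omega,\rn)\quad\text{and}\quad |J_f|^{-a}\in L^1(\Omega),
\end{equation}
where $J_f=\det Df$. Second-gradient energies go back to Toupin \cite{T}. Two basic questions are how large the critical set $\{J_f=0\}$ can be, and whether $f$ is injective, so that matter does not interpenetrate (see Ball \cite{Ball}).

Healey and Kr\"omer \cite{HK} showed that the critical set is empty if $q>n$ and $(1-\frac nq)a\ge n$. In that case $J_f$ is H\"older continuous with exponent $1-\frac nq$, and $|J_f|^{-a}$ could not be integrable near a zero. For smaller exponents zeros do occur. The main result of Campbell, Hencl, Menovschikov and Schwarzacher \cite[Theorem 1.3]{CHMS} estimates their Hausdorff measure, and our purpose is to give a simple proof of it.

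Since $Df$ need not be continuous, we first fix the meaning of the critical set. We call $x\in\Omega$ \emph{regular} if there is an invertible matrix $A$ with
$$
\lim_{r\to0}\fint_{B(x,r)}|Df-A|=0,
$$
and we write $Z_f$ for the set of all other points of $\Omega$. At a regular point $J_f$ has the approximate limit $\det A\neq0$. Hence $\{J_f=0\}\subset Z_f$, whether $J_f(x)$ is read as the Lebesgue value of $J_f$ or as the determinant of the precise representative of $Df$ (see also Remark \ref{lebesgue}). For $f\in C^1$ the two sets are equal.

\begin{thm}\label{critical}
Let $1\le q<\infty$, $a>0$ and $0<d<n$. If
\begin{equation}\label{sharp}
\Bigl(1-\frac{n-d}{q}\Bigr)a\ge n-d,
\end{equation}
then every $f$ satisfying \eqref{class} has $\haus^d(Z_f)=0$, and thus $\haus^d(\{J_f=0\})=0$.

If \eqref{sharp} fails, then there is a $C^1$ homeomorphism $f$ of $\Omega=(-1,1)^n$ onto itself which satisfies \eqref{class} and has $\haus^d(\{J_f=0\})>0$.
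\end{thm}

The counterexample, and the positive part for $q>n$, are due to \cite{CHMS}. For $\frac{n^2}{2n-1}<q\le n$ the positive part is stated there with $q$ in \eqref{sharp} replaced by $b=\frac{nq}{n^2-nq+q}\le q$, and the authors expected \eqref{sharp} to be the right condition. So Theorem \ref{critical} contains their theorem and closes this gap. Earlier progress on the gap was made by Hencl and Mohanta \cite{HM}. For $d=n-1$ they proved, using coverings and a measurable selection theorem, that under \eqref{sharp} the projections of $\{J_f=0\}$ to hyperplanes are $\haus^{n-1}$-null.

The proof in \cite{CHMS} first shows that $J_f$ is a Sobolev function. It then estimates the zero set of a Sobolev function with an integrable negative power, by means of a Poincar\'e inequality for functions vanishing on a set of positive capacity. This scalar estimate goes back to Jiang and Lin \cite{JL}. Schikorra \cite{S} extended it to fractional spaces, and also found an elementary argument which misses the endpoint exponent.

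We need neither of these steps. Instead we observe that the argument of Healey and Kr\"omer works at $\haus^d$-almost every point. At such a point the energy of a ball of radius $r$ is $o(r^d)$. By the usual Poincar\'e inequality, $Df$ is then within $Cr^{1-(n-d)/q}$ of a fixed matrix $A$ on \emph{half} of the ball. If $A$ were singular, this half alone would carry too much energy. The Jacobian is never differentiated and large values of $Df$ play no role, so there is no difference between $q>n$ and $q\le n$. The way we obtain $A$ is the classical one from the theory of Lebesgue points of Sobolev functions (compare \cite[Section 4.8]{EG}). The idea that $Df$ only has to be bounded on a large enough set appears, in another form, in \cite{HM}.

The choice $d=n-1$ gives the following result of \cite{HM}, which extends \cite[Corollary 1.4]{CHMS}.

\begin{cor}\label{sign}
Let $\Omega$ be a domain, let $\frac1a+\frac1q\le1$ and let $f$ satisfy \eqref{class}. Then $J_f>0$ a.e.\ or $J_f<0$ a.e.
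\end{cor}

In \cite{CHMS} and \cite{HM} injectivity is deduced from this by quoting the openness and discreteness theorems for mappings of finite distortion (see \cite{IS,VM,Kr}). We give a direct proof, which also allows more exponents when $n\ge3$.

\begin{thm}\label{injective}
For $n=2$ let $\frac1a+\frac1q\le1$, and for $n\ge3$ let
\begin{equation}\label{range}
a\ge n-1\quad\text{and}\quad \frac1a+\frac nq<\frac{n+1}{n-1}.
\end{equation}
Suppose that $\Omega$ is a bounded Lipschitz domain, that $f$ satisfies \eqref{class}, and that the trace of $f$ agrees on $\partial\Omega$ with a continuous injective mapping $f_0:\overline\Omega\to\rn$. Then $f$ is a homeomorphism of $\Omega$ onto an open set.
\end{thm}

For $n\ge3$ the hypotheses of \cite[Theorem 1.2]{CHMS} amount to $a>n-1$ and $\frac1a+\frac nq<\frac n{n-1}$, so they imply \eqref{range}. Among the added cases is $n=3$, $q=2$, $a>2$. We do not claim that \eqref{range} is sharp.

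For $n=2$ Theorem \ref{injective} is the sharp result of \cite{HM}. The planar hypotheses in the arXiv version of \cite[Theorem 1.2]{CHMS} are $q>\frac43$, $a\ge1$ and $(\frac32-\frac2q)a\ge1$. They imply ours when $q\le2$. When $q>2$ they also admit pairs with $\frac1a+\frac1q>1$, such as $q=4$, $a=1$, and for all such pairs the conclusion is false because $f$ can fold (see \cite[Example 5.1]{CHMS} or Example \ref{fold}). Thus Theorem \ref{injective} covers every case in which that statement holds.

Section 2 lists the standard facts that we use. The positive results are proved in Section 3, and the counterexample of Theorem \ref{critical} is given in Section 4. Section 5 contains the folding example.

\section{Preliminaries}

We write $|E|$ for the Lebesgue measure of $E$ and $\fint_E$ for the mean value over $E$. The positive constants $c$ and $C$ may change from line to line. They never depend on the radii $r,s,\eps$ or on the index $k$. Of this section, Theorem \ref{critical} uses only Lemma \ref{density}.

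\subsection{Density of an integrable function}
The following fact is classical (see \cite[Section 2.4.3]{EG}). We include its proof for completeness.

\begin{lemma}\label{density}
Let $0<d<n$ and $0\le h\in L^1(\Omega)$. Then $\int_{B(x,r)}h=o(r^d)$ as $r\to0$ for $\haus^d$-a.e.\ $x\in\Omega$.
\end{lemma}

\begin{proof}
Let $\delta,M>0$, and let $E$ be the set where $\limsup_{r\to0}r^{-d}\int_{B(x,r)}h>\delta$. Since $Mr^n=o(r^d)$, each point of $E$ is the centre of arbitrarily small balls with $\delta r^d<\int_{B(x,r)}(h-M)^+$. The $5r$-covering lemma gives $\haus^d(E)\le C(d)\,\delta^{-1}\int_\Omega(h-M)^+$. Letting $M\to\infty$ we get $\haus^d(E)=0$ for every $\delta>0$.
\end{proof}

\subsection{Restrictions to lines and spheres}\label{restr}
The precise representative of a function in $W^{1,q}(\Omega)$, that is, the limit of its means over balls, is continuous on $\Omega\cap L$ for almost every line $L$ parallel to a coordinate axis \cite[Section 4.9.2]{EG}.

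Let $f\in W^{2,q}(B(x,R),\rn)$ be continuous and let $S_t=\partial B(x,t)$. By mollification and Fubini's theorem, $f|_{S_t}\in W^{2,q}(S_t,\rn)$ for a.e.\ $t\in(0,R)$. For these $t$ the Sobolev embedding in dimension $n-1$ gives
\begin{equation}\label{holder}
f|_{S_t}\in C^{0,\beta}\quad\text{whenever }0<\beta\le1\text{ and }\beta<2-\frac{n-1}q.
\end{equation}

\subsection{Degree and the area formula}
Let $G\subset\rn$ be bounded and open and let $f\in C(\overline G,\rn)$. The Brouwer degree $\deg(f,G,z)$ is locally constant in $z\in\rn\setminus f(\partial G)$, depends only on $f|_{\partial G}$, and vanishes for $z\notin f(\overline G)$. If $f$ is injective, the degree takes only the values $0$ and $\pm1$. See \cite[Chapters 2 and 3]{FG}.

Now let $f\in W^{1,p}(\rn,\rn)$, $p>n$, be continuous, and let $N(z,E)$ be the number of points of $E\cap f^{-1}(z)$. Then $f$ maps null sets to null sets, and
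\begin{equation}\label{area}
\int_E|J_f|=\int_{\rn}N(z,E)\,dz\quad\text{for every measurable }E.
\end{equation}
If moreover $|\partial G|=0$, then
\begin{equation}\label{degree}
\deg(f,G,z)=\sum_{x\in G\cap f^{-1}(z)}\sgn J_f(x)\quad\text{for a.e. }z\in\rn.
\end{equation}
See \cite{MM} and \cite[Chapter 5]{FG}.

\section{Proofs of the positive results}

\begin{proof}[Proof of the positive part of Theorem \ref{critical}]
Put $\alpha=1-\frac{n-d}q$. Condition \eqref{sharp} says that $a\alpha\ge n-d$, and in particular $\alpha>0$. By Lemma \ref{density} it suffices to show that $x$ is regular whenever the balls $B_r=B(x,r)$ satisfy
\begin{equation}\label{small}
\int_{B_r}\bigl(|D^2f|^q+|J_f|^{-a}\bigr)=o(r^d).
\end{equation}
Fix such an $x$ and let $A_r=\fint_{B_r}Df$. For small $r$ the Poincar\'e inequality gives
\begin{equation}\label{poincare}
\fint_{B_r}|Df-A_r|\le Cr\Bigl(\fint_{B_r}|D^2f|^q\Bigr)^{1/q}\le Cr^\alpha.
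\end{equation}
Hence $|A_s-A_r|\le Cr^\alpha$ for $\frac r2\le s\le r$, and by summing a geometric series for all $0<s\le r$. So $A_r$ tends to a matrix $A$ as $r\to0$, and
$$
\fint_{B_r}|Df-A|\le Cr^\alpha.
$$
By Chebyshev's inequality, $|Df-A|\le2Cr^\alpha$ on a subset of $B_r$ of measure at least $\frac12|B_r|$. Suppose that $\det A=0$. The determinant is Lipschitz near $A$, so for small $r$ we have $|J_f|\le Cr^\alpha$ on this subset. Therefore
$$
\int_{B_r}|J_f|^{-a}\ge cr^{n-a\alpha}\ge cr^d,
$$
contrary to \eqref{small}. Thus $A$ is invertible and $x$ is regular.
\end{proof}

\begin{remark}\label{lebesgue}
Let $q\ge\frac n2$, which includes the range treated in \cite{CHMS}. By the Sobolev--Poincar\'e inequality the left side of \eqref{poincare} can be replaced by $(\fint_{B_r}|Df-A_r|^n)^{1/n}$, and so $\fint_{B_r}|J_f-\det A|\to0$. Hence $\haus^d$-almost every point is a Lebesgue point of $J_f$ itself, with a nonzero value.
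\end{remark}

\begin{proof}[Proof of Corollary \ref{sign}]
Theorem \ref{critical} gives $\haus^{n-1}(Z_f)=0$, so almost every line $L$ parallel to a coordinate axis misses $Z_f$. By Section \ref{restr}, for almost every such $L$ the determinant of the precise representative of $Df$ is continuous and nowhere zero on $\Omega\cap L$. Its sign is thus locally constant on $\Omega\cap L$. By Fubini's theorem all distributional partial derivatives of $\sgn J_f$ vanish. As $\Omega$ is connected, $\sgn J_f$ is a.e.\ equal to a constant, which is $1$ or $-1$.
\end{proof}

The next proof follows a familiar scheme. Step 1 is Ball's degree argument \cite{Ball}, and Step 3 is the usual proof that light sense-preserving mappings are open (compare \cite{TY}). Estimating the preimage of a point on spheres, or showing that it has zero length, is also standard (see e.g.\ \cite{Sv,HMa}). This is normally the hard part, but here \eqref{holder} reduces it to the few lines of Step 2.

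\begin{proof}[Proof of Theorem \ref{injective}]
In every dimension we have \eqref{range}, $q>\frac n2$ and $\frac1a+\frac1q\le1$. Indeed, for $n=2$ the last inequality gives $a,q>1$, which implies the other two conditions. For $n\ge3$, \eqref{range} gives $\frac1a+\frac nq<2$, and adding $\frac{n-1}a\le1$ we get $\frac na+\frac nq<3\le n$.

Since $q>\frac n2$ and $\Omega$ is Lipschitz, $f$ extends to a continuous mapping in $W^{1,p}(\rn,\rn)$ for some $p>n$, and $f=f_0$ everywhere on $\partial\Omega$.

\smallskip
\underline{Step 1: Almost every point has at most one preimage.}
By Corollary \ref{sign} the Jacobian has constant sign in $\Omega$. If $G$ is $\Omega$ or a ball in $\Omega$, then \eqref{degree} becomes
\begin{equation}\label{count}
N(z,G)=|\deg(f,G,z)|\quad\text{for a.e. }z.
\end{equation}
In particular $N(z,\Omega)=|\deg(f_0,\Omega,z)|\le1$ for a.e.\ $z$.

\smallskip
\underline{Step 2: Almost every sphere avoids the fibre of its centre.}
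Fix $x\in\Omega$ and set
$$
y=f(x),\quad R=\dist(x,\partial\Omega),\quad S_t=\partial B(x,t),\quad U_\eps=\Omega\cap f^{-1}(B(y,\eps)).
$$
Step 1 and \eqref{area} give $\int_{U_\eps}|J_f|\le C\eps^n$. With $m=\frac{na}{a+1}$, H\"older's inequality yields
$$
|U_\eps|\le\Bigl(\int_{U_\eps}|J_f|\Bigr)^{\frac a{a+1}}\Bigl(\int_{U_\eps}|J_f|^{-a}\Bigr)^{\frac1{a+1}}
\le C\eps^m\Bigl(\int_{U_\eps}|J_f|^{-a}\Bigr)^{\frac1{a+1}}.
$$
Thus $|U_\eps|\to0$ as $\eps\to0$. The last integral then tends to zero too, so $|U_\eps|=o(\eps^m)$. We let $\eps\to0$ along a sequence and use polar coordinates and Fatou's lemma:
\begin{equation}\label{fatou}
\int_0^R\liminf_{\eps\to0}\frac{\haus^{n-1}(S_t\cap U_\eps)}{\eps^m}\,dt\le\lim_{\eps\to0}\frac{|U_\eps|}{\eps^m}=0.
\end{equation}
Put $\beta=\frac{n-1}m$. The two inequalities in \eqref{range} say exactly that $\beta\le1$ and $\beta<2-\frac{n-1}q$. By \eqref{holder}, $f$ is $\beta$-H\"older on almost every $S_t$. If such a sphere contains a preimage of $y$, then for small $\eps$ the set $S_t\cap U_\eps$ contains a spherical cap of radius $c(t)\eps^{1/\beta}$. Since $\frac{n-1}\beta=m$, the integrand in \eqref{fatou} is positive at this $t$. Hence $y\notin f(S_t)$ for a.e.\ $t\in(0,R)$.

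\smallskip
\underline{Step 3: The mapping is open and injective.}
Take $t\in(0,R)$ with $y\notin f(S_t)$, and let $B=B(x,t)$ and $\eps=\dist(y,f(S_t))$. On $V=B(y,\eps)$ the degree $\deg(f,B,\cdot)$ equals a constant $\ell$. By \eqref{count} and \eqref{area},
$$
|\ell|\,|V|=\int_VN(z,B)\,dz=\int_{B\cap U_\eps}|J_f|>0,
$$
because $B\cap U_\eps$ is a neighbourhood of $x$. So $\ell\ne0$ and $V\subset f(B)$. As $x$ is arbitrary and $t$ can be arbitrarily small, $f$ is open in $\Omega$.

If two points of $\Omega$ had the same image, the images of two disjoint balls around them would share a nonempty open set, contrary to Step 1. Thus $f$ is continuous, open and injective in $\Omega$.
\end{proof}

\section{Counterexample with $\haus^d(\{J_f=0\})>0$}

We keep the Cantor set of \cite[Section 4]{CHMS} and the idea of compressing its cubes in one direction, which builds on constructions of Ponomarev and Roskovec (see the references there). The second Cantor set and the inductive gluing of smoothed homeomorphisms are replaced by a sum of rescaled copies of one function.

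\begin{proof}[Proof of the second part of Theorem \ref{critical}]
Again let $\alpha=1-\frac{n-d}q$. Since \eqref{sharp} fails, we can fix $\gamma$ with
\begin{equation}\label{gamma}
\max\{0,\alpha\}<\gamma<\frac{n-d}a.
\end{equation}

\underline{Step 1: The Cantor set.}
Let $r_k=2^{-kn/d}$, $\lambda=\frac{r_{k-1}}{2r_k}=2^{n/d-1}>1$ and $Q(z,r)=z+[-r,r]^n$. Start with $K_0=Q(0,1)$. Bisect each cube of $K_{k-1}$ into $2^n$ cubes $Q(z,\lambda r_k)$, let $V_k$ be the set of all their centres, and put
$$
K_k=\bigcup_{z\in V_k}Q(z,r_k),\qquad K=\bigcap_kK_k.
$$
The set $K_k$ consists of $2^{nk}=r_k^{-d}$ disjoint cubes. So $|K_k|=2^nr_k^{n-d}$, and $K$ is a null set containing no segment. Consider the probability measure on $K$ which gives mass $r_k^d$ to each cube of $K_k$. A set of diameter $r\in[r_{k+1},r_k)$ meets at most $C$ of these cubes, so its mass is at most $Cr^d$. Hence $\haus^d(K)>0$.

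\smallskip
\underline{Step 2: The mapping.}
Let $\eta\in C_c^\infty((-\lambda,\lambda))$ be even, equal to $1$ on $[0,1]$ and nonincreasing on $[0,\infty)$. Set
$$
\psi(x)=x_n\,\eta(x_1)\cdots\eta(x_n),\qquad u_k(x)=\sum_{z\in V_k}r_k\,\psi\Bigl(\frac{x-z}{r_k}\Bigr).
$$
Since $0\le\eta\le1$ and $t\eta'(t)\le0$, we have $\partial_n\psi\le1$, with equality on $Q(0,1)$. The terms of $u_k$ have disjoint supports in the interior of $K_{k-1}$. Therefore
\begin{equation}\label{uk}
\partial_nu_k\le1,\qquad \partial_nu_k=1\text{ on }K_k,\qquad u_k=0\text{ outside }K_{k-1},
\end{equation}
and $|D^ju_k|\le Cr_k^{1-j}$ for $j=0,1,2$. With $e_n=(0,\dots,0,1)$ we define
$$
f(x)=x-e_n\sum_{k=1}^\infty c_ku_k(x),\qquad\text{where }c_k=r_{k-1}^\gamma-r_k^\gamma.
$$

\underline{Step 3: Verification.}
We have $0<c_k\le Cr_k^\gamma$ and $\sum_kc_k=1$, so the series converges in $C^1$. It also converges in $W^{2,q}$, because by \eqref{gamma}
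$$
\sum_kc_k\|D^2u_k\|_{L^q}\le C\sum_kr_k^{\gamma-1}|K_{k-1}|^{1/q}\le C\sum_kr_k^{\gamma-\alpha}<\infty.
$$
The Jacobian is
$$
J_f=\partial_nf_n=\sum_{j=1}^\infty c_j(1-\partial_nu_j).
$$
By \eqref{uk} all terms are nonnegative and all vanish on $K$, while outside $K_k$ we have $J_f\ge\sum_{j>k}c_j=r_k^\gamma$. Thus $\{J_f=0\}=K$, and by \eqref{gamma}
$$
\int_{K_0}J_f^{-a}\le\sum_k|K_{k-1}\setminus K_k|\,r_k^{-a\gamma}\le C\sum_kr_k^{n-d-a\gamma}<\infty.
$$
Finally, $f$ changes only the last coordinate and fixes $\partial K_0$ pointwise. The function $f_n$ is strictly increasing in $x_n$, since $\partial_nf_n>0$ outside the closed set $K$, which contains no segment. So $f$ is a continuous bijection of $K_0$ onto itself, and it restricts to a homeomorphism of $(-1,1)^n$ onto itself.
\end{proof}

\section{Another counterexample - folding}

The following radial variant of \cite[Example 5.1]{CHMS} shows that Corollary \ref{sign} and Theorem \ref{injective} cannot hold when $\frac1a+\frac1q>1$.

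\begin{example}\label{fold}
Let $\frac1a+\frac1q>1$ and $\Omega=B(0,5)$. There is a $C^1$ mapping $f$ which satisfies \eqref{class} and equals the identity near $\partial\Omega$, such that $J_f$ changes sign and $f$ is not injective.
\end{example}

\begin{proof}
Fix $\gamma$ with $1-\frac1q<\gamma<\frac1a$. Choose $\rho:(0,\infty)\to(0,\infty)$ with $\rho(t)=t$ outside $(1,4)$,
$$
\rho(t)=3-|t-2|^{1+\gamma}\text{ near }t=2,\qquad \rho(t)=2+|t-3|^{1+\gamma}\text{ near }t=3,
$$
and such that $\rho$ is smooth with $\rho'\ne0$ away from $2$ and $3$. The mapping $f(x)=\rho(|x|)\frac x{|x|}$ is not injective, and $J_f=\rho'(|x|)(\rho(|x|)/|x|)^{n-1}$ changes sign. If $\delta$ denotes the distance to $\{|x|=2\}\cup\{|x|=3\}$, then $|J_f|\ge c\delta^\gamma$ and $|D^2f|\le C(1+\delta^{\gamma-1})$ in $\Omega$. Now \eqref{class} follows from $a\gamma<1$ and $(1-\gamma)q<1$.
\end{proof}

Folding is the only obstruction in the planar cases of \cite[Theorem 1.2]{CHMS} that Theorem \ref{injective} leaves out. Its proof uses only \eqref{range}, $q>\frac n2$ and the constant sign of $J_f$. So for $n=2$ it applies to all $q>1$ and $a\ge1$ once $J_f>0$ a.e.\ is assumed.

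\end{document}
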